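\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2]{\left\lVert#1\right\rVert_{#2}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\overline{\theta}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Sharp SQG ill-posedness in $W^{k,1}(\R^2)$]{Sharp ill-posedness of the Surface Quasi-Geostrophic Equations in $W^{k,1}(\R^2)$ and in Rearrangement-Invariant Sobolev Spaces}
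\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the surface quasi-geostrophic equations are strongly ill-posed in $W^{k,1}(\R^2)$ for every integer $k\geq 1$. Cozzi, Harrison, and Radke recently constructed, for $k\geq3$, solutions whose $W^{k,1}$ norm is unbounded near $t=0$, and they left $k=1,2$ open. For $k\geq 3$ we also find the exact loss of regularity. For generic data, $D^k\theta(t)$ fails to be a finite measure on every open set and at every positive time in the lifespan. However, $D^k\theta(t)$ always obeys a weak-$L^1$ bound, and it stays integrable for compactly supported data with $D^k\theta_0\in L\log L$. Both spaces are optimal.

The same methods classify all Sobolev spaces $W^kX$, $k\geq1$, built on a rearrangement-invariant Banach space $X$. Local well-posedness holds if and only if the Calder\'on operator is bounded on $X$ and either $k\geq3$, or $k=2$ and $X\subseteq L^{2,1}$.
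\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the Cauchy problem for the inviscid surface quasi-geostrophic equations in the plane,
\begin{equation}\label{SQG}\tag{$SQG$}
\begin{cases}
\partial_t\theta+u\cdot\nabla\theta=0,\\
u=R^\perp\theta=\nabla^\perp(-\Delta)^{-1/2}\theta,\\
\theta|_{t=0}=\theta_0.
\end{cases}
\end{equation}
The unknown $\theta$ is a temperature, and the system has been studied since \cite{CMT} for its resemblance to the three-dimensional Euler equations.

In \cite{CHR26}, Cozzi, Harrison, and Radke prove that \eqref{SQG} is strongly ill-posed in $W^{k,1}(\R^2)$ for $k\geq3$. Near any non-constant datum in $C_c^\infty$, they obtain norm inflation and a datum whose solution satisfies $\esssup_{0<t<\tau}\norm{\theta(t)}{W^{k,1}}=\infty$ for all small $\tau$. They expect ill-posedness for $k=1,2$ as well, and they explain why their perturbations do not reach these values. Their theorem also leaves open whether the solution actually leaves $W^{k,1}$, how much regularity can be lost, and what must be assumed of the data to prevent the loss. We address each of these questions.

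\subsection{Main Results}
By a \emph{weak solution} we mean a distributional solution which is weakly continuous in time with values in $L^2(\R^2)$. It is \emph{admissible} if it is defined on $[0,\infty)$ and $\norm{\theta(t)}{L^2}\leq\norm{\theta_0}{L^2}$ for all $t$. Every datum in $L^2\supset W^{1,1}$ has an admissible solution \cite{Res95,Mar08}. In particular, a weak solution which satisfies this inequality on $[0,\tau]$ extends to an admissible one. A weak solution is \emph{Lipschitz} on $[0,T]$ if
$$
A_\theta(t):=\norm{\nabla\theta(t)}{L^\infty}+\norm{\nabla u(t)}{L^\infty}
$$
is bounded there. The \emph{lifespan} $T^*(\theta_0)$ is the supremum of the times $T$ for which such a solution exists. It is positive when $\theta_0\in W^{3,1}$, and all admissible solutions coincide on $[0,T^*)$ by Lemma \ref{weak strong}. We write $S_n$ for the Littlewood--Paley cutoff to frequencies $|\xi|\lesssim2^n$, and we call a property \emph{generic} if it holds on a dense $G_\delta$ set.

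\begin{theorem}[Sharp Ill-Posedness in $W^{k,1}$]\label{main}
Let $k\geq1$ be an integer and let $0<\alpha<1$.
\begin{enumerate}
\item[(i)] Let $\bt$ be a smooth solution on $[0,T]$ with $\bt_0\in C_c^\infty(B_L)$, possibly zero. There are data, supported in $\overline{B_L}$ and arbitrarily close to $\bt_0$ in $W^{k,1}\cap C^{k-1,\alpha}$, whose admissible solution is unique on $[0,T]$ and satisfies
$$
\theta(t)\notin W^{k,1}(\R^2)\quad\text{for every }t\in(0,T].
$$
\item[(ii)] For generic $\theta_0\in W^{k,1}(\R^2)$, no admissible solution lies in $L^1((0,\tau);W^{k,1}(U))$ for any $\tau>0$ and any nonempty open set $U$. If $k\geq3$, then for generic $\theta_0$ there is no $t\in(0,T^*)$ and no such $U$ for which $D^k\theta(t)$ is a finite measure on $U$.
\item[(iii)] If $k\geq2$, $\theta_0\in W^{k,1}(\R^2)$, and $T<T^*(\theta_0)$, then
$$
\sup_{0\leq t\leq T}\sup_{n}\norm{D^kS_n\theta(t)}{L^{1,\infty}(\R^2)}<\infty .
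$$
If in addition $\theta_0$ has compact support and $D^k\theta_0\in L\log L$, then $\theta\in C([0,T];W^{k,1})$. One cannot replace $L^{1,\infty}$ by a smaller rearrangement-invariant space, or $L\log L$ by a larger one.
\end{enumerate}
\end{theorem}

We deduce Theorem \ref{main} from results on general rearrangement-invariant (r.i.) spaces, which also give the precise meaning of its last sentence. Throughout, $X$ is an r.i.\ Banach function space on $(0,1)$, and $Y$ is an r.i.\ space on $(0,1)$ which may be only quasi-normed; see Appendix \ref{app ri}. For a function $f$ on $\R^2$ with decreasing rearrangement $f^*$, we put $\norm{f}{Y}=\|f^*|_{(0,1)}\|_Y$. For a nonempty open set $\Omega\subseteq\R^2$, let $W_0^kX(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in the norm
$$
\norm{f}{W^kX}=\norm{f}{W^{k,1}(\R^2)}+\|D^kf\|_X .
$$
Thus $W^k_0L^1(\R^2)=W^{k,1}(\R^2)$. Since $D^k\theta(t)$ need not be a function, we measure it by
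$$
[\theta]_{k,Y,U}=\sup_{n\geq0}\|\one_UD^kS_n\theta\|_Y,\qquad [\theta]_{k,Y}=[\theta]_{k,Y,\R^2}.
$$
Our criteria involve a single operator, which is a standard form of the Calder\'on operator:
\begin{equation}\label{calderon}
\cC f(s)=\int_0^1\frac{f(\sigma)}{s+\sigma}\,d\sigma,\qquad 0<s<1 .
\end{equation}
It is unbounded on $L^1$ and on $L^\infty$.

\begin{theorem}[Norm Inflation]\label{inflation}
Let $k\geq1$, $0<\alpha<1$, and suppose that $\cC$ is not bounded from $X$ to $Y$. Let $\bt$ be a smooth solution on $[0,T]$ with flow $\Phi_t$. Let $I\subset(0,T]$ be compact, and let $\Omega,U$ be open sets with $\Phi_t(\Omega)\cap U\neq\emptyset$ for all $t\in I$. For every $\eps,M>0$ there is $\eta_0\in C_c^\infty(\Omega)$ such that the solution $\theta$ with datum $\bt_0+\eta_0$ is smooth on $[0,T]$,
$$
\norm{\eta_0}{W^kX}+\norm{\eta_0}{C^{k-1,\alpha}}<\eps,\quad\text{and}\quad\|\one_UD^k\theta(t)\|_Y>M\ \text{ for all }t\in I.
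$$
\end{theorem}

In the next theorem, $E$ is the closure of $C_c^\infty(\Omega)$ in either of the norms $\norm{\cdot}{W^kX}$ and $\norm{\cdot}{W^kX}+\norm{\cdot}{C^{k-1,\alpha}}$. We let $E_T$ be the closure in $E$ of those data in $C_c^\infty(\Omega)$ whose solution is smooth on $[0,T]$. The family $\mathcal U$ consists of all nonempty open sets if $\Omega=\R^2$, and of $\R^2$ alone otherwise. We also need the following condition, which guarantees a positive lifespan:
\begin{equation}\label{L}\tag{$L$}
k\geq3,\qquad\text{or}\qquad k=2\ \text{ and }\ X\subseteq L^{2,1}.
\end{equation}

\begin{theorem}[Instantaneous Blow-Up]\label{blowup}
Let $k\geq1$ and suppose that $\cC$ is not bounded from $X$ to $Y$.
\begin{enumerate}
\item[(a)] For each $T>0$ and generic $\theta_0\in E_T$, the admissible solution is unique on $[0,T]$, and $[\theta(t)]_{k,Y,U}=\infty$ for all $t\in(0,T]$ and $U\in\mathcal U$.
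\item[(b)] For generic $\theta_0\in E$, every admissible solution satisfies $\int_0^\tau[\theta(t)]_{k,Y,U}\,dt=\infty$ for all $\tau>0$ and $U\in\mathcal U$.
\item[(c)] Let $\Omega=\R^2$. Assume either \eqref{L}, or that $k=2$ and the norm of $E$ includes the H\"older norm. Then $T^*>0$ on $E$, and for generic $\theta_0\in E$ we have $[\theta(t)]_{k,Y,U}=\infty$ for all $t\in(0,T^*)$ and $U\in\mathcal U$.
\end{enumerate}
\end{theorem}

The hypothesis on $\cC$ cannot be weakened.

\begin{theorem}[Persistence of Regularity]\label{persistence}
Let $k\geq2$, and let $\theta$ be a Lipschitz solution on $[0,T]$ with $\theta_0\in W^{k,1}(\R^2)$. There is $C$, depending only on $k$ and on a bound for $\int_0^TA_\theta$, such that
\begin{equation}\label{pointwise}
\big(D^kS_n\theta(t)\big)^*(s)\leq C\int_0^\infty\frac{(D^k\theta_0)^*(\sigma)}{s+\sigma}\,d\sigma
\end{equation}
for all $n\in\Z$, $t\in[0,T]$, and $s>0$.

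Suppose moreover that $\cC:X\to Y$ is bounded and $\theta_0\in W_0^kX(\R^2)$. Then $[\theta(t)]_{k,Y}\leq C_{X,Y}C\norm{\theta_0}{W^kX}$, and $D^k\theta(t)$ is a locally integrable function if $Y$ is normed. If $\theta^\nu$ are Lipschitz solutions with $\sup_\nu\int_0^TA_{\theta^\nu}<\infty$ and $\theta_0^\nu\to\theta_0$ in $W_0^kX(\R^2)$, and if $t_\nu\to t$, then $[\theta^\nu(t_\nu)-\theta(t)]_{k,Y}\to0$.
\end{theorem}

Under \eqref{L}, Theorems \ref{blowup} and \ref{persistence} decide every pair $(X,Y)$. When $Y=X$ we can remove \eqref{L} as well.

\begin{theorem}[Classification]\label{classification}
Let $k\geq1$ and let $\Omega$ be bounded.
\begin{enumerate}
\item[(a)] If $\cC$ is bounded on $X$ and \eqref{L} holds, then \eqref{SQG} is locally well-posed. That is, for each ball in $W_0^kX(\Omega)$ there is $T>0$ such that the admissible solution is unique on $[0,T]$ and the solution map is continuous from the ball to $C([0,T];W_0^kX(\R^2))$.
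\item[(b)] In all other cases, for generic $\theta_0\in W_0^kX(\Omega)$, every admissible solution satisfies
$$
\esssup_{0<t<\tau}\|D^k\theta(t)\|_X=\infty\quad\text{for every }\tau>0.
$$
\end{enumerate}
\end{theorem}

\begin{remark}
By Boyd's theorem, $\cC$ is bounded on $X$ exactly when both Boyd indices of $X$ are nontrivial; see \cite{Boyd67} and \cite[Chapter 3]{BS88}. Part (b) covers $W^{k,1}$, $C^k$, $W^{1,p}$ for every $p$, and $W^{2,p}$ for $p\leq2$. It also covers $W^2L^{2,q}$ for every $q>1$, so the space $W^2L^{2,1}$ in the existence theorem of \cite{CHR26} cannot be enlarged within this scale. Since $\cC1=\log(1+1/s)$, the optimal target for $C^k$ data with $k\geq2$ is $Y=\exp L$.
\end{remark}

\begin{remark}
A weak solution in $L^\infty((0,\tau);W^{2,1})$ lies in $L^\infty_t(H^1\cap L^\infty)$ and has $\partial_t\theta\in L^\infty_tH^{-1}$, so it conserves the $L^2$ norm. For $k\geq2$, Theorem \ref{main}(ii) therefore excludes every weak solution in $L^\infty((0,\tau);W^{k,1})$. For $k=1$ we exclude only admissible ones. When \eqref{L} fails, we also do not classify the pairs $Y\neq X$ for which $\cC:X\to Y$ is bounded.
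\end{remark}

\subsection{Literature Review}
Local existence for \eqref{SQG} was proved in Sobolev spaces by Constantin, Majda, and Tabak \cite{CMT}, in Triebel--Lizorkin spaces by Chae \cite{Chae03}, and in H\"older spaces by Wu \cite{Wu05}. A compactly supported, mean-zero function in $L\log L$ belongs to the Hardy space, so the sufficiency of $L\log L$ is close in spirit to the Triebel--Lizorkin theory.

Elgindi and Masmoudi \cite{EM20} used the unboundedness of singular integrals on $L^\infty$ to obtain mild ill-posedness near stationary solutions. C\'ordoba and Mart\'inez-Zoroa \cite{CMZ22} then constructed $C^k$ data, $k\geq2$, whose solutions leave $C^k$ at all small positive times. They perturb a radial solution and find an effective equation containing the Hilbert transform in the angular variable. Our mechanism is theirs, carried over to arbitrary backgrounds, to $k=1$, and to arbitrary r.i.\ norms.

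Ill-posedness in $H^2$ was established in \cite{CMZ22} and by Jeong and Kim \cite{JK24}, following the work of Bourgain and Li \cite{BL15} on the Euler equations. For loss of $H^s$ regularity with $1<s<2$, see \cite{CMZ22,CMO24,CMX26}. The solutions in these last results remain in $H^1$.

At the $L^1$ endpoint, Ban, Guo, and Zhang \cite{BGZ26} proved ill-posedness of the two-dimensional Euler equations for velocities in $W^{3,1}$. They combine the non-multiplier theorem of Bonami and Poornima \cite{BP87} with many small packets, and \cite{CHR26} adapts this scheme to \eqref{SQG}. We use neither ingredient. We do take two things from \cite{CHR26}: the phase $\beta$ in \eqref{beta}, which appears in their multiplier, and the idea of detecting large norms with mollified functionals. Geometric optics for the linearized equation goes back to Friedlander and Shvydkoy \cite{FS05}. Baire category arguments for fluid equations appear in \cite{BGZ26,AS26}, and in \cite{Gal26} for generic well-posedness. The almost diagonal estimates in Section \ref{sec persistence} are modeled on those of Frazier and Jawerth \cite{FJ90}.

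\subsection{Proof Strategy}
We perturb the background by a modulated plane wave $\lambda^{-k}a(x)p(\lambda\xi\cdot x)$ with a periodic profile $p$. To leading order, the velocity of such a wave is tangent to its wave fronts, so the wave does not advect itself. This removes the obstruction found in \cite{CHR26} for $k=1,2$. The term $R^\perp\eta\cdot\nabla\bt$ has an odd symbol, and it turns $p$ into
$$
\cos\beta\;p+\sin\beta\;\cH p,
$$
where $\cH$ is the periodic Hilbert transform. Norm inflation thus reduces to the unboundedness of $\cH$, which we detect through $\cC$. Finitely many waves give inflation on a whole interval of times, and Baire's theorem then gives blow-up at every time.

For the converse, we regard a Lipschitz solution as given and derive a linear system for its Littlewood--Paley blocks. In Lagrangian coordinates, the propagator of this system is almost diagonal. Hence $D^k\theta(t)\circ\Phi_t$ is obtained from $D^k\theta_0$ by a single Calder\'on--Zygmund operator, which explains why only one logarithm is lost.

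When \eqref{L} fails, small perturbations can make the flow deform strongly in a short time. A plane wave placed where the deformation is large then produces inflation in any r.i.\ norm.

\subsection{Notational Conventions}
We write $B_r$ for the ball of radius $r$ about the origin, $x^\perp=(-x_2,x_1)$, and $D^kf$ for the full tensor of derivatives of order $k$. Tensors carry the Euclidean norm, except that $|D\Phi_t|$ is an operator norm. Here $\Phi_t$ is the flow of the solution under discussion. It preserves area, so $|D\Phi_t(q)^{-1}|=|D\Phi_t(q)|$. The norm $\|D^kf\|_X$ is infinite if $D^kf$ is not a function.

We use $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, so that $R^\perp$ has symbol $i\xi^\perp/|\xi|$. Fix a radial $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. For $j\in\Z$, $S_j$ is the multiplier with symbol $\chi(2^{-j}\xi)$, and
$$
\Delta_j=S_j-S_{j-1},\qquad\widetilde\Delta_j=S_{j+1}-S_{j-2},\qquad\text{so that }\widetilde\Delta_j\Delta_j=\Delta_j.
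$$
A solution is \emph{smooth} on $[0,T]$ if it belongs to $C([0,T];H^m)$ for all $m$. We rely on three known facts.
\begin{enumerate}
\item[(F1)] A datum in $H^\infty=\bigcap_mH^m$ has a unique smooth solution, which continues as long as $\int\norm{\nabla\theta}{L^\infty}dt$ is finite \cite{CMT}. If this solution is smooth on $[0,T]$, then so are the solutions with $H^\infty$ data close to it in $H^3$, and they are close to it in $C([0,T];H^3)$. The last assertion is the usual $H^3$ energy estimate for the difference.
\item[(F2)] If $N=\sum_{j\leq2}\|D^j\theta_0\|_{L^{2,1}(\R^2)}<\infty$, there is a Lipschitz solution on $[0,c/N]$ with $A_\theta\leq CN$ \cite[Appendix B]{CHR26}. Since $W^{1,1}(\R^2)\subset L^{2,1}(\R^2)$, condition \eqref{L} gives $N\leq C\norm{\theta_0}{W^kX}$.
\item[(F3)] A datum in $C^{1,\alpha}\cap L^2$ has a Lipschitz solution for a short time \cite{Wu05}.
\end{enumerate}

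\subsection{Organization of the Paper}
Sections \ref{sec inflation}, \ref{sec blowup}, \ref{sec persistence}, and \ref{sec classification} contain the proofs of Theorems \ref{inflation}, \ref{blowup}, \ref{persistence}, and \ref{classification}, respectively. Theorem \ref{main} is deduced at the end of Section \ref{sec persistence}. Three stability estimates are postponed to Appendix \ref{app energy}, and Appendix \ref{app ri} collects what we need about r.i.\ spaces.

\section{Proof of Theorem \ref{inflation}: Norm Inflation}\label{sec inflation}
In this section $k\geq1$, and $\bt$ is a smooth solution on $[0,T]$ with velocity $\overline u$ and flow $\Phi_t$.

\subsection{The Building Block}
We begin with the action of $R^\perp$ on an oscillating function.

\begin{lemma}\label{symbol}
Let $b\in C_c^\infty(\R^2)$. Let $\varphi$ be real and smooth, with $|\nabla\varphi|$ bounded below and with $\nabla\varphi$ and all its derivatives bounded. For real $\mu$ with $|\mu|\geq1$, set
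$$
r_\mu[b]=R^\perp(be^{i\mu\varphi})-i\sgn(\mu)\frac{\nabla^\perp\varphi}{|\nabla\varphi|}\,be^{i\mu\varphi}.
$$
Then $\norm{D^mr_\mu[b]}{L^4}\leq C_m|\mu|^{m-1}$ for all $m\geq0$. The constants are uniform over families in which the bounds on $\varphi$, the derivatives of $b$, and the support of $b$ are uniformly controlled.
\end{lemma}

\begin{proof}
Changing the sign of $\varphi$, we may take $\mu>0$. Let $\mathsf m(\xi)=i\xi^\perp/|\xi|$ and suppose that $c_0\leq|\nabla\varphi|\leq C_0$. Choose $\kappa\in C_c^\infty(\R^2\setminus\{0\})$ equal to $1$ for $c_0/2\leq|\xi|\leq2C_0$. Where $\kappa(\xi/\mu)\neq1$ we have $|\mu\nabla\varphi-\xi|\geq c(\mu+|\xi|)$, and integration by parts bounds the Fourier transform of $be^{i\mu\varphi}$ by $C_N(\mu+|\xi|)^{-N}$ for every $N$. Up to an error $\mathcal O(\mu^{-1})$ in $L^4$, we may therefore replace $R^\perp(be^{i\mu\varphi})(x)$ by
$$
\int_{\R^2}K(z)\,b(x-z/\mu)e^{i\mu\varphi(x-z/\mu)}\,dz,\qquad\widehat K=\kappa\,\mathsf m.
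$$
By Taylor's theorem,
$$
\big|b(x-z/\mu)e^{i\mu\varphi(x-z/\mu)}-b(x)e^{i\mu\varphi(x)-iz\cdot\nabla\varphi(x)}\big|\leq|b(x-z/\mu)-b(x)|+C|b(x)||z|^2/\mu .
$$
The right side has $L^4_x$ norm at most $C(1+|z|)^2/\mu$. Since $K$ is a Schwartz function and $\widehat K(\nabla\varphi)=\mathsf m(\nabla\varphi)$, the case $m=0$ follows. The other cases follow by induction from the identity
\[
\partial_lr_\mu[b]=\mu\,r_\mu[ib\,\partial_l\varphi]+r_\mu[\partial_lb]-\partial_l\big(\mathsf m(\nabla\varphi)\big)be^{i\mu\varphi}.\qedhere
\]
\end{proof}

Let $\cH$ be the Hilbert transform on $2\pi$-periodic functions, $\cH e^{ins}=-i\sgn(n)e^{ins}$. On functions of mean zero, $e^{\beta\cH}=\cos\beta+\sin\beta\,\cH$. For a unit vector $\xi$, define
\begin{equation}\label{beta}
\zeta(t,q,\xi)=D\Phi_t(q)^{-T}\xi,\qquad\beta(t,q,\xi)=\big(\nabla\bt_0(q)\cdot\xi^\perp\big)\int_0^t\frac{ds}{|\zeta(s,q,\xi)|}.
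\end{equation}

\begin{proposition}\label{WKB}
Let $a_1,\dots,a_J\in C_c^\infty(\R^2)$ be real with disjoint supports, and let $\xi_1,\dots,\xi_J$ be unit vectors. Let $h$ be real, smooth, $2\pi$-periodic, and of mean zero, and let $p$ be the periodic function of mean zero with $p^{(k)}=h$. Set
\begin{equation}\label{data}
\eta_0(x)=\lambda^{-k}\sum_{l=1}^Ja_l(x)\,p(\lambda\xi_l\cdot x).
\end{equation}
For all large $\lambda$, the solution $\theta$ with datum $\bt_0+\eta_0$ is smooth on $[0,T]$. With $\zeta_l=\zeta(t,q,\xi_l)$ and $\beta_l=\beta(t,q,\xi_l)$, it satisfies
\begin{equation}\label{expansion}
D^k(\theta-\bt)(t,\Phi_t(q))=\sum_{l=1}^Ja_l(q)\,\zeta_l^{\otimes k}\,\big(e^{\beta_l\cH}h\big)(\lambda\xi_l\cdot q)+\mathcal O(\lambda^{-1/2}),
\end{equation}
uniformly in $(t,q)\in[0,T]\times\R^2$.
\end{proposition}

\begin{proof}
Constants may depend on everything except $\lambda$, $t$, and $q$. We use the norms
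\begin{equation}\label{semiclassical}
\norm{w}{m,\lambda}=\sum_{j=0}^m\lambda^{-j}\|D^jw\|_{L^4}.
\end{equation}
Define $\eta=\sum_l\eta_l$ and $v=\sum_lv_l$ by
\begin{align*}
\eta_l(t,\Phi_t(q))&=\lambda^{-k}a_l(q)\big(e^{\beta_l\cH}p\big)(\lambda\xi_l\cdot q),\\
v_l(t,\Phi_t(q))&=-\lambda^{-k}a_l(q)\frac{\zeta_l^\perp}{|\zeta_l|}\big(\cH e^{\beta_l\cH}p\big)(\lambda\xi_l\cdot q).
\end{align*}
Put $\varphi_l=\xi_l\cdot\Phi_t^{-1}$, so that $\nabla\varphi_l\circ\Phi_t=\zeta_l$. If $p_n$ are the Fourier coefficients of $p$, then
$$
\eta_l=\lambda^{-k}\sum_{n\neq0}p_n\,\big(a_le^{-i\sgn(n)\beta_l}\big)\circ\Phi_t^{-1}\;e^{in\lambda\varphi_l}.
$$
We apply Lemma \ref{symbol} with $\mu=n\lambda$ and sum, using the rapid decay of $p_n$. This gives $R^\perp\eta=v+r$ with $\norm{r}{m,\lambda}\leq C_m\lambda^{-k-1}$ for every $m$. The inequality
\begin{equation}\label{GN}
\norm{f}{L^\infty}\leq C\norm{f}{L^4}^{1/2}\norm{\nabla f}{L^4}^{1/2}
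\end{equation}
then yields $\|D^jr\|_{L^\infty}\leq C_j\lambda^{j-k-1/2}$. Also $|D^j\eta|+|D^jv|\leq C_j\lambda^{j-k}$. Since $k\geq1$, the function $\Theta=\bt+\eta$ satisfies
\begin{equation}\label{Theta bounds}
\|D^{j+1}\Theta\|_{L^\infty}+\|D^{j+1}R^\perp\Theta\|_{L^\infty}\leq C\lambda^j,\qquad0\leq j\leq k+1 .
\end{equation}

We next compute the error made by $\Theta$. We have $\nabla\bt(t,\Phi_t(q))=D\Phi_t(q)^{-T}\nabla\bt_0(q)$ and $\det D\Phi_t=1$. Hence
$$
\nabla\bt(t,\Phi_t(q))\cdot\frac{\zeta_l^\perp}{|\zeta_l|}=\frac{\nabla\bt_0(q)\cdot\xi_l^\perp}{|\zeta_l|}=\partial_t\beta_l,
$$
and so $\partial_t\eta+\overline u\cdot\nabla\eta+v\cdot\nabla\bt=0$. As the supports of the $\eta_l$ are disjoint,
$$
\mathcal E:=\partial_t\Theta+R^\perp\Theta\cdot\nabla\Theta=r\cdot\nabla\Theta+\sum_lv_l\cdot\nabla\eta_l .
$$
Because $v_l\cdot\nabla\varphi_l=0$, the derivative in $v_l\cdot\nabla\eta_l$ produces no factor of $\lambda$. Thus $\norm{v_l\cdot\nabla\eta_l}{k+1,\lambda}\leq C\lambda^{-2k}$, and
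\begin{equation}\label{residual}
\norm{\mathcal E}{k+1,\lambda}\leq C\lambda^{-k-1}.
\end{equation}
By \eqref{Theta bounds}, \eqref{residual}, and Lemma \ref{energy}, $\theta$ is smooth on $[0,T]$ and $\|D^k(\theta-\Theta)\|_{L^\infty}\leq C\lambda^{-1/2}$. Finally, the terms of $D^k\eta$ in which every derivative falls on the fast variable form the sum in \eqref{expansion}. The remaining terms are $\mathcal O(\lambda^{-1})$.
\end{proof}

To evaluate r.i.\ norms of \eqref{expansion}, we count periods. Let $Q$ be a square with a side parallel to $\xi$ and of length at least $2\pi/\lambda$. For measurable $G\subseteq\R/2\pi\Z$,
\begin{equation}\label{count}
\frac{|G||Q|}{4\pi}\leq\big|\{q\in Q:\lambda\xi\cdot q\in G\}\big|\leq\frac{|G||Q|}{\pi}.
\end{equation}

\subsection{Choosing the Profile}
Given $0\leq f\in C_c^\infty((0,1))$, define a smooth periodic function $h_f$ of mean zero by
$$
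h_f(-\pi\sigma/2)=f(\sigma)\ \text{ for }0<\sigma<1,\qquad h_f=0\ \text{ on }[0,\pi/2],\qquad h_f(x+\pi)=-h_f(x).
$$

\begin{lemma}\label{profile}
For $0<s<1$ and $\beta\in\R$,
\begin{equation}\label{profile bound}
\big|(e^{\beta\cH}h_f)(\pi s/2)\big|\geq\frac{|\sin\beta|}{\pi}\,\cC f(s).
\end{equation}
If $\cC$ is not bounded from $X$ to $Y$, then $f$ can be chosen with $\norm{f}{X}$ arbitrarily small and $\norm{\cC f}{Y}$ arbitrarily large.
\end{lemma}

\begin{proof}
The kernel of $\cH$ is $\frac1{2\pi}\cot\frac{x-y}2$. Using $h_f(y+\pi)=-h_f(y)$ and $\cot z+\tan z=2/\sin2z$, we find for $x=\pi s/2$ that
$$
\cH h_f(x)=\frac1\pi\int_{-\pi/2}^0\frac{h_f(y)}{\sin(x-y)}\,dy\geq\frac1\pi\int_{-\pi/2}^0\frac{h_f(y)}{x-y}\,dy=\frac1\pi\,\cC f(s).
$$
Since $h_f(x)=0$, this proves \eqref{profile bound}.

Next take $g$ with $\norm{g}{X}$ small and $\norm{\cC g}{Y}$ large. The Hardy--Littlewood inequality gives $|\cC g|\leq\cC g^*$. By one-sided mollification and truncation, there are $f_n\in C_c^\infty((0,1))$ with $0\leq f_n\leq g^*$ and $f_n\to g^*$ almost everywhere. Then $\norm{f_n}{X}\leq\norm{g}{X}$, and $\liminf\norm{\cC f_n}{Y}\geq\norm{\cC g}{Y}$ by the Fatou property.
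\end{proof}

\subsection{Proof of Theorem \ref{inflation}}
\noindent\textbf{Removing flat regions.}
By compactness of $I$, there is an open set $\Omega'\Subset\Omega$ with $\Phi_t(\Omega')\cap U\neq\emptyset$ for all $t\in I$, and this property survives uniformly small changes of the flow. Take $\kappa\in C_c^\infty(\Omega)$ equal to $1$ on $\Omega'$. The set $\{\nabla\bt_0=e\}$ has empty interior for all but countably many $e\in\R^2$. We replace $\bt_0$ by $\bt_0-\kappa(x)\,e\cdot x$ for a small such $e$. By (F1), we may thus assume that for each $t\in I$ there is $q\in\Omega$ with $\Phi_t(q)\in U$ and $\nabla\bt_0(q)\neq0$.

\medskip\noindent\textbf{Placing the waves.}
For such $t$ and $q$, the continuous function $\beta(t,q,\cdot)$ on the unit circle vanishes exactly when $\xi$ is parallel to $\nabla\bt_0(q)$. Hence $\sin\beta(t,q,\xi)\neq0$ for some $\xi$. The conditions $\Phi_t(q)\in U$ and $\sin\beta(t,q,\xi)\neq0$ are open in $(t,q)$, so we can cover $I$ using finitely many points $q$, which we may take to be distinct.

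We obtain $c_1>0$, unit vectors $\xi_1,\dots,\xi_J$, and closed squares $Q_l$ with a side parallel to $\xi_l$, such that the concentric doubles $2Q_l$ are disjoint subsets of $\Omega$. For every $t\in I$ there is an index $l$ with
\begin{equation}\label{good square}
\Phi_t(Q_l)\subset U,\qquad|\zeta_l|^k|\sin\beta_l|\geq c_1\ \text{ on }Q_l .
\end{equation}
Fix $a_l\in C_c^\infty(2Q_l)$ with $0\leq a_l\leq1$ and $a_l=1$ on $Q_l$. We now take a nonzero $f$ as in Lemma \ref{profile} and define $\eta_0$ by \eqref{data} with $h=h_f$. The constants $C_2,c_2$ below do not depend on $f$ or $\lambda$.

\medskip\noindent\textbf{The initial norm.}
We have $|D^k\eta_0|\leq\sum_l\one_{2Q_l}\big(|h_f(\lambda\xi_l\cdot x)|+\mathcal O(\lambda^{-1})\big)$. By \eqref{count}, the distribution function of the main term is at most $\sum_l|2Q_l|$ times that of $f$. The derivatives of lower order are $\mathcal O(\lambda^{-1})$, and $\norm{\eta_0}{C^{k-1,\alpha}}=\mathcal O(\lambda^{\alpha-1})$. Lemma \ref{dilation} and the embedding $X\hookrightarrow L^1$ give
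\begin{equation}\label{initial size}
\limsup_{\lambda\to\infty}\big(\norm{\eta_0}{W^kX}+\norm{\eta_0}{C^{k-1,\alpha}}\big)\leq C_2\norm{f}{X}.
\end{equation}

\medskip\noindent\textbf{The norm at later times.}
Let $t\in I$ and take $l$ as in \eqref{good square}. Since $\cC f\geq\frac12\norm{f}{L^1}>0$, the error in \eqref{expansion} can be absorbed when $\lambda$ is large, uniformly in $t$. By \eqref{profile bound},
$$
|D^k(\theta-\bt)(t,\Phi_t(q))|\geq\frac{c_1}4\,\cC f(s)\quad\text{if }q\in Q_l,\ \ \lambda\xi_l\cdot q\equiv\frac{\pi s}2\ \ (\mathrm{mod}\ 2\pi),\ \ 0<s<1 .
$$
As $\Phi_t$ preserves measure, \eqref{count} shows that for all $y>0$,
$$
\Big|\Big\{x\in U:|D^k(\theta-\bt)(t,x)|>\frac{c_1y}4\Big\}\Big|\geq\frac{|Q_l|}8\,|\{\cC f>y\}| .
$$
Lemma \ref{dilation} now gives
\begin{equation}\label{final size}
\|\one_UD^k\theta(t)\|_Y\geq c_2\norm{\cC f}{Y}-\norm{1}{Y}\|D^k\bt(t)\|_{L^\infty},\qquad t\in I.
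\end{equation}
We choose $f$ by Lemma \ref{profile} and then take $\lambda$ large. The theorem follows from \eqref{initial size} and \eqref{final size}.\qed

\section{Proof of Theorem \ref{blowup}: Instantaneous Blow-Up}\label{sec blowup}
Theorem \ref{inflation} shows that data with large norms at later times are dense. To apply Baire's theorem, we need these large norms to survive further perturbation.

\subsection{Stability of Large Norms}
\begin{lemma}\label{open}
Let $\bt$ be smooth on $[0,T]$, let $I\subseteq[0,T]$ be compact, and suppose that $\|\one_UD^k\bt(t)\|_Y>M$ for all $t\in I$. There is $\rho>0$ such that every admissible solution with $\|\theta_0-\bt_0\|_{L^2}<\rho$ satisfies $[\theta(t)]_{k,Y,U}>M$ for all $t\in I$.
\end{lemma}

\begin{proof}
By Lemma \ref{functional}, the set $\{g\in L^2:[g]_{k,Y,U}>M\}$ is open and contains the compact set $\{\bt(t):t\in I\}$. It therefore contains a uniform neighborhood of this set. Now apply Lemma \ref{weak strong}.
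\end{proof}

\subsection{Proof of Theorem \ref{blowup}}
Note that $E\hookrightarrow W^{1,1}\hookrightarrow L^2$. It suffices to treat countably many sets $U$, namely the balls with rational centers and radii if $\Omega=\R^2$, and $U=\R^2$ otherwise. We fix one of them. In both cases the hypothesis $\Phi_t(\Omega)\cap U\neq\emptyset$ of Theorem \ref{inflation} is automatic.

\medskip\noindent\textbf{Proof of (a).}
Let $O_n$ be the interior in $E$ of the set of data with the following two properties:
\begin{itemize}
\item every admissible solution has $[\theta(t)]_{k,Y,U}>n$ for all $t\in[T/n,T]$;
\item any two admissible solutions are within $1/n$ in $L^2$ at all times in $[0,T]$.
\end{itemize}
Let $\bt_0\in C_c^\infty(\Omega)$ have a smooth solution on $[0,T]$. Theorem \ref{inflation}, with $I=[T/n,T]$ and $M=n$, gives data of the same kind arbitrarily close to $\bt_0$. They belong to $O_n$ by Lemmas \ref{open} and \ref{weak strong}. Thus $O_n\cap E_T$ is open and dense in the complete metric space $E_T$. Every datum in $\bigcap_nO_n\cap E_T$ has the required properties.

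\medskip\noindent\textbf{Proof of (b).}
The function $t\mapsto[\theta(t)]_{k,Y,U}$ is lower semicontinuous by Lemma \ref{functional}, and hence measurable. Let $O_n'$ be the interior of the set of data all of whose admissible solutions satisfy $\int_0^{1/n}[\theta(t)]_{k,Y,U}\,dt\geq n$. Any $\bt_0\in C_c^\infty(\Omega)$ has a smooth solution on some $[0,T]$ with $T<1/n$. Theorem \ref{inflation} and Lemma \ref{open}, with $I=[T/2,T]$ and $M=2n/T$, show that $\bt_0$ lies in the closure of $O_n'$. Hence $\bigcap_nO_n'$ is a dense $G_\delta$ subset of $E$.

\medskip\noindent\textbf{Proof of (c).}
The lifespan is positive by (F2) and (F3). The exceptional set in (a) is meager in $E_T$, and hence in $E$. So is the union of these sets over rational $T$. It therefore suffices to show that $\theta_0\in E_T$ whenever $\theta_0\in E$ and $T<T^*(\theta_0)$.

Under our assumptions, $\theta_0$ belongs to $H^2$ or to $W^{2,1}\cap C^{1,\alpha}$. By Lemma \ref{approximation}, the solution with datum $S_n\theta_0$ is smooth on $[0,T]$ for large $n$. The operators $S_n$ are uniformly bounded in the norm of $E$ and converge to the identity on $C_c^\infty$, so $S_n\theta_0\to\theta_0$ in that norm. Finally, $\chi(\cdot/R)S_n\theta_0\to S_n\theta_0$ in every $W^{m,1}$ as $R\to\infty$, and hence in $H^3$ and in the norm of $E$. By (F1), these compactly supported data have smooth solutions on $[0,T]$ when $R$ is large. Thus $\theta_0\in E_T$.\qed

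\section{Proof of Theorem \ref{persistence}: Persistence of Regularity}\label{sec persistence}
In this section $k\geq2$, and $\theta$ is a Lipschitz solution on $[0,T]$. Its flow is bi-Lipschitz and preserves measure, and $\theta\in C([0,T];L^2)$. Constants depend only on $k$ and on a bound for $\int_0^TA_\theta$, and on $X,Y$ where these appear. Set
$$
\omega_j(x)=4^j(1+2^j|x|)^{-4},\qquad W_{ji}=2^{-\frac32|i-j|}\,\omega_{\min(i,j)}.
$$
Splitting the convolution integral at $|y|=|x|/2$ gives the standard bound
\begin{equation}\label{omega}
\omega_i*\omega_j\leq C\omega_{\min(i,j)}.
\end{equation}

\subsection{The Propagator}
\begin{lemma}\label{propagator}
Let $g_j(t)=2^{jk}(\Delta_j\theta(t))\circ\Phi_t$ for $j\in\Z$. There are integral operators $P_{ji}(t)$ such that
$$
g_j(t)=g_j(0)+\sum_{i\in\Z}P_{ji}(t)g_i(0),\qquad|P_{ji}(t;q,q')|\leq CW_{ji}(q-q').
$$
\end{lemma}

\begin{proof}
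Write $\theta_j=\Delta_j\theta$, so that $(\partial_t+u\cdot\nabla)\theta_j=[u\cdot\nabla,\Delta_j]\theta$. We insert the uniformly convergent expansion $\theta=S_{j-3}\theta+\sum_{i\geq j-2}\theta_i$. We have $\Delta_jS_{j-3}=0$, and only the frequencies $2^{j-2}\leq|\xi|\leq2^{j+2}$ of $u$ contribute to $\Delta_j(u\cdot\nabla S_{j-3}\theta)$. Therefore
\begin{equation}\label{blocks}
(\partial_t+u\cdot\nabla)\theta_j=\sum_{i\geq j-2}[u\cdot\nabla,\Delta_j]\theta_i-\sum_{|i-j|\leq2}\Delta_j\big(\nabla S_{j-3}\theta\cdot R^\perp\widetilde\Delta_i\theta_i\big).
\end{equation}
We treat $u$ and $\nabla S_{j-3}\theta$ as coefficients. If $K_j$ is the kernel of $\Delta_j$, the commutator has kernel $(u(x)-u(y))\cdot\nabla K_j(x-y)$, because $u$ is divergence free. This is bounded by $CA_\theta\,\omega_j(x-y)$. By \eqref{omega}, the operators acting on $\theta_i$ in the second sum obey the same kernel bound.

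Composition with $\Phi_t$ preserves these bounds up to a constant. Hence $g=(g_j)$ solves a linear system $\partial_tg=L(t)g$ with
$$
|L_{ji}(t;q,q')|\leq CA_\theta(t)M_{ji}(q-q'),\qquad M_{ji}=\one_{i\geq j-2}\,2^{-k(i-j)}\omega_j .
$$
Since $k\geq2$, we have $M_{ji}\leq CW_{ji}$. If $l\geq j-2$, then $\min(j,l,i)$ and $\min(j,i)$ differ by at most $2$. So \eqref{omega} gives
$$
\sum_lM_{jl}*W_{li}\leq C\omega_{\min(i,j)}\sum_l2^{-2|l-j|}2^{-\frac32|l-i|}\leq CW_{ji}.
$$
It follows by induction that the $(j,i)$ entry of
$$
L^{(n)}(t)=\int_{0<t_n<\dots<t_1<t}L(t_1)\cdots L(t_n)\,dt_n\cdots dt_1
$$
has kernel at most $\frac1{n!}\big(C\int_0^tA_\theta\big)^nW_{ji}$. We set $P=\sum_{n\geq1}L^{(n)}$.

It remains to check that this series represents $g$. Consider the norm $\sup_j2^{-j(k-1)}\norm{g_j}{L^\infty}$. In this norm $g(t)$ is bounded on $[0,T]$, because $\theta$ is Lipschitz. The positive matrix $(M_{ji})$ acts boundedly in the same norm, because $\sum_{i\geq j-2}2^{-(i-j)}<\infty$. Thus all sums and integrals obtained by iterating $g(t)=g(0)+\int_0^tLg$ converge absolutely, and the remainder after $n$ iterations is $\mathcal O(C^n/n!)$.
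\end{proof}

\subsection{A Calder\'on--Zygmund Representation}
\begin{lemma}\label{CZ}
For $t\in[0,T]$ and integers $m<n$, there is a linear operator $\cT_{m,n}$ on tensor-valued functions such that, if $\theta_0\in W^{k,1}$,
\begin{equation}\label{representation}
\big(D^k(S_n-S_m)\theta(t)\big)\circ\Phi_t=\cT_{m,n}D^k\theta_0 .
\end{equation}
Uniformly in $t,m,n$, it satisfies
\begin{align}
(\cT_{m,n}F)^*(s)&\leq C\int_0^\infty\frac{F^*(\sigma)}{s+\sigma}\,d\sigma&&\text{for }F\in L^1,\label{T rearranged}\\
\norm{\cT_{m,n}F}{L^\infty}&\leq C2^{-m}\norm{\nabla F}{L^\infty}&&\text{for }F\in C_c^\infty.\label{T tail}
\end{align}
\end{lemma}

\begin{proof}
Let $\Psi_i$ be the multiplier which contracts a tensor with the symbol $\psi(2^{-i}\xi)$, where
$$
\psi(\xi)=(\chi(\xi)-\chi(2\xi))\,(-\sqrt{-1}\,\xi)^{\otimes k}|\xi|^{-2k}.
$$
Then $g_i(0)=\Psi_iD^k\theta_0$. Define
$$
\Gamma_jg=\big(2^{-jk}D^k\widetilde\Delta_j(g\circ\Phi_t^{-1})\big)\circ\Phi_t,\qquad\cT_{m,n}=\sum_{m<j\leq n}\ \sum_{i\in\Z}\Gamma_j(\delta_{ji}+P_{ji}(t))\Psi_i .
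$$
Since $\Gamma_jg_j(t)=(D^k\Delta_j\theta(t))\circ\Phi_t$, Lemma \ref{propagator} gives \eqref{representation}. The kernel of $\Psi_i$ has mean zero, so $\norm{\Psi_iF}{L^\infty}\leq C2^{-i}\norm{\nabla F}{L^\infty}$. Summing against $2^{-\frac32|i-j|}$ over $i\in\Z$ and $j>m$ gives \eqref{T tail}.

By Plancherel's theorem and the invariance of the measure under $\Phi_t$,
$$
\sum_i\norm{\Psi_iF}{L^2}^2\leq C\norm{F}{L^2}^2,\qquad\Big\|\sum_j\Gamma_jf_j\Big\|_{L^2}^2\leq C\sum_j\norm{f_j}{L^2}^2 .
$$
Also $\norm{P_{ji}}{L^2\to L^2}\leq C2^{-\frac32|i-j|}$. Hence $\cT_{m,n}$ is bounded on $L^2$, uniformly in $m$ and $n$.

Let $\mathcal K_{ji}(q,y)$ be the kernel of the $(j,i)$ term. The kernels of $\Gamma_j$ and $\Psi_i$ are bounded by $C\omega_j$ and $C\omega_i$. A derivative in $q$ falls on the first and costs $C2^j$. A derivative in $y$ falls on the second and costs $C2^i$. With $l=\min(i,j)$, \eqref{omega} therefore gives
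$$
|\mathcal K_{ji}|\leq C2^{-\frac32|i-j|}\omega_l(q-y),\qquad|\nabla_{q,y}\mathcal K_{ji}|\leq C2^{-\frac12|i-j|}\,2^l\omega_l(q-y).
$$
Since $\sum_l\omega_l(z)\leq C|z|^{-2}$ and $\sum_l2^l\omega_l(z)\leq C|z|^{-3}$, the kernel $\mathcal K$ of $\cT_{m,n}$ satisfies
$$
|\mathcal K(q,y)|\leq C|q-y|^{-2},\qquad|\nabla_{q,y}\mathcal K(q,y)|\leq C|q-y|^{-3}.
$$
By the Calder\'on--Zygmund theorem \cite[Chapter I, \S5]{Stein93}, an $L^2$-bounded operator with such a kernel is of weak type $(1,1)$, with a constant depending only on these bounds. The same applies to the transpose. Lemma \ref{calderon lemma} now gives \eqref{T rearranged}.
\end{proof}

\subsection{Proof of Theorem \ref{persistence}}
Put $F=D^k\theta_0$. Since $\theta(t)\in L^2$, we have $D^kS_m\theta(t)\to0$ uniformly as $m\to-\infty$. So \eqref{pointwise} follows from \eqref{representation} and \eqref{T rearranged}.

For $s<1$, the integral in \eqref{T rearranged} is at most $\cC F^*(s)+\norm{F}{L^1(\R^2)}$. If $\cC:X\to Y$ is bounded, this proves the estimate for $[\theta(t)]_{k,Y}$. If $Y$ is normed, then $\cC F^*\in L^1(0,1)$, and \eqref{pointwise} shows that the functions $D^kS_n\theta(t)$ are uniformly integrable on bounded sets. Their distributional limit $D^k\theta(t)$ is then locally integrable, by the Dunford--Pettis theorem.

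We turn to continuity. For $F^0\in C_c^\infty$ and $n>m$, Lemma \ref{CZ} gives
$$
\|D^k(S_n-S_m)\theta(t)\|_Y\leq C\big(\|F-F^0\|_X+\|F-F^0\|_{L^1(\R^2)}+2^{-m}\|\nabla F^0\|_{L^\infty}\big).
$$
The same bound holds for $\theta^\nu$, with $D^k\theta_0^\nu$ in place of $F$. Given $\delta>0$, we choose $F^0$ and then $m\geq0$ so that the right side is less than $\delta$ for $\theta$ and for all $\theta^\nu$ with $\nu$ large. By Bernstein's inequality,
$$
[\theta^\nu(t_\nu)-\theta(t)]_{k,Y}\leq C\delta+C_m\norm{\theta^\nu(t_\nu)-\theta(t)}{L^2}.
$$
The last term tends to zero by Lemma \ref{weak strong}.\qed

\subsection{Proof of Theorem \ref{main}}
For (i), apply Theorem \ref{blowup}(a) with $X=Y=L^1$, $\Omega=B_L$, and the H\"older norm included. For (ii), apply parts (b) and (c) with $\Omega=\R^2$. In both cases, Lemma \ref{functional} converts the conclusion into the stated form.

The weak-type bound in (iii) follows from \eqref{pointwise}. For the rest, observe that
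$$
\norm{\cC f^*}{L^1}=\int_0^1f^*(\sigma)\log(1+1/\sigma)\,d\sigma,\qquad\sup_{\norm{f}{L^1}\leq1}|\cC f(s)|=\frac1s=\lim_{n\to\infty}\cC(n\one_{(0,1/n)})(s).
$$
Thus $\cC:X\to L^1$ is bounded if and only if $X\subseteq L\log L$, and $\cC:L^1\to Y$ is bounded if and only if $L^{1,\infty}\subseteq Y$.

A compactly supported datum with $D^k\theta_0\in L\log L$ lies in $W_0^kX(\R^2)$ for $X=L\log L$, by mollification. Its solution stays supported in a fixed ball, so Theorem \ref{persistence} and Lemma \ref{functional} give $\theta\in C([0,T];W^{k,1})$. On the other hand, Theorem \ref{blowup}(c) applies to the pair $(X,L^1)$ whenever $X\not\subseteq L\log L$, and to the pair $(L^1,Y)$ whenever $L^{1,\infty}\not\subseteq Y$. This is the asserted optimality.\qed

\section{Proof of Theorem \ref{classification}: Classification}\label{sec classification}
The cases not yet covered are those in which \eqref{L} fails. As in \cite{BL15}, we first produce a large deformation of the flow and then add a wave.

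\subsection{Large Deformation}
We use odd-odd data spread over many dyadic annuli, as in \cite{BL15,CMZ22,JK24}. Our background has no symmetry, so we must show that the perturbation stays almost symmetric for long enough. Fix a nonzero $g\in C_c^\infty(\{1<|x|<2\})$ which is odd in each variable and satisfies $x_1x_2g\geq0$.

\begin{proposition}\label{deformation}
Let $\bt_0\in C_c^\infty(\Omega)$ be constant on $B_{r_0}\subseteq\Omega$, and let $K\geq1$ and $\tau>0$. There are $j_0$ and $\Lambda$ with the following property. For any finitely supported sequence $(a_j)_{j\geq j_0}$ of nonnegative numbers with sum $\Lambda$, the smooth solution with datum
$$
\bt_0+\sum_ja_j2^{-j}g(2^j\cdot)
$$
satisfies $|D\Phi_t(q)|>K$ for some $q\in\Omega$ and some $t<\tau$ in its lifespan.
\end{proposition}

\begin{proof}
Choose $j_0$ with $2^{1-j_0}K\leq r_0/(2K)$, and suppose that the conclusion fails. The datum is supported in $\Omega$, so $\nabla\theta$ stays bounded, and $\theta$ is smooth on $[0,\tau)$ by (F1). In this proof, constants depend only on $K,g,\bt_0,r_0$.

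\medskip\noindent\textbf{The moving frame.}
The map $\widetilde\Phi_t=\Phi_t-\Phi_t(0)$ is the flow of the field $v(t,x)=u(t,x+\Phi_t(0))-u(t,\Phi_t(0))$. Set
$$
\rho_j=a_j2^{-j}g(2^j\widetilde\Phi_t^{-1}),\qquad\rho_b=\bt_0\circ\widetilde\Phi_t^{-1}.
$$
Following the images and preimages of segments issuing from $0$, we see that $|q|/K\leq|\widetilde\Phi_t(q)|\leq K|q|$ on $B_{r_0}$, and that $\widetilde\Phi_t(B_{r_0})\supseteq B_{r_0/K}$. Thus $\rho_j$ is supported in
$$
\mathcal A_j=\{2^{-j}/K\leq|x|\leq2^{1-j}K\},
$$
and $|\nabla\rho_j|\leq Ca_j$. The gradient of $\rho_b$ is bounded in $L^1$ and vanishes on $B_{r_0/K}$. Hence $|\nabla R^\perp\rho_b|\leq C$ for $|x|\leq r_0/(2K)$, and this disk contains every $\mathcal A_j$.

\medskip\noindent\textbf{Approximate symmetry.}
Let $\Pi$ be the orthogonal projection onto functions that are odd in each variable, and let $v_s=R^\perp\Pi\sum_j\rho_j$. The flow of $v_s$ commutes with the reflections in the axes and preserves each quadrant. Let $\widetilde\rho_j$ be the function obtained by transporting $\rho_j(0)$ along $v_s$. Then $\Pi\widetilde\rho_j=\widetilde\rho_j$ and $x_1x_2\widetilde\rho_j\geq0$. Put
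$$
d_j=4^j\norm{\rho_j-\widetilde\rho_j}{L^2},\qquad Z=1+\sum_jd_j,\qquad w_j=\rho_j-\Pi\rho_j .
$$
Then $w_j$ is supported in $\mathcal A_j$, with $\norm{w_j}{L^2}\leq4^{-j}d_j$ and $\norm{w_j}{L^1}\leq C8^{-j}d_j$. Since $v_s(0)=0$,
$$
e:=v-v_s=\sum_i\big(R^\perp w_i-R^\perp w_i(0)\big)+R^\perp\rho_b-R^\perp\rho_b(0).
$$
The kernel of $R^\perp$ is homogeneous of degree $-2$, so
$$
|R^\perp w_i(0)|\leq C2^{-i}d_i,\qquad|\nabla R^\perp w_i(x)|\leq Cd_i\ \text{ for }|x|\leq2^{-i}/(2K).
$$
We claim that $\|R^\perp w_i-R^\perp w_i(0)\|_{L^2(\mathcal A_j)}\leq C4^{-j}d_i$ for all $i,j$. If $2^{1-j}K\leq2^{-i}/(2K)$, this follows from the gradient bound. Otherwise $2^{-i}\leq C2^{-j}$, and the norm is at most $4^{-i}d_i+C2^{-j}2^{-i}d_i$. This proves the claim, and we conclude that
\begin{equation}\label{e bounds}
\norm{e}{L^2(\mathcal A_j)}\leq C4^{-j}Z,\qquad|\nabla e(0)|\leq CZ .
\end{equation}
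Now $(\partial_t+v_s\cdot\nabla)(\rho_j-\widetilde\rho_j)=-e\cdot\nabla\rho_j$, so $d_j(t)\leq Ca_j\int_0^tZ$. Summing in $j$ and applying Gr\"onwall's lemma, we get
\begin{equation}\label{Z bound}
Z(t)\leq e^{C\Lambda t}.
\end{equation}

\medskip\noindent\textbf{The strain at the origin.}
Differentiating the kernel $(2\pi|x|)^{-1}$ of $(-\Delta)^{-1/2}$ gives $\nabla v_s(0)=\diag(-\gamma,\gamma)$, where
$$
\gamma=\frac3{2\pi}\sum_j\int\frac{y_1y_2}{|y|^5}\rho_j\,dy.\qquad\text{We compare it with}\quad\widetilde\gamma=\frac3{2\pi}\sum_j\int\frac{|y_1y_2|}{|y|^5}|\rho_j|\,dy .
$$
Where $y_1y_2\rho_j<0$ we have $|\rho_j|\leq|\rho_j-\widetilde\rho_j|$. Hence $|\gamma-\widetilde\gamma|\leq CZ$.

Moreover, $\norm{\rho_j}{L^1}=a_j8^{-j}\norm{g}{L^1}$ and $\norm{\rho_j}{L^\infty}\leq Ca_j2^{-j}$. For a small constant $\delta>0$, at least half of the mass of $|\rho_j|$ therefore lies at distance at least $\delta2^{-j}$ from the axes. It follows that $c\Lambda\leq\widetilde\gamma\leq C\Lambda$.

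Fix $s_0$ with $e^{cs_0}\geq K+1$, and let $\Lambda>s_0/\tau$. By \eqref{e bounds} and \eqref{Z bound}, the matrix $B(s)=D\Phi_{s/\Lambda}(0)$ satisfies
$$
B'=\Big(\diag(-\widetilde\gamma/\Lambda,\widetilde\gamma/\Lambda)+\mathcal O(e^{Cs_0}/\Lambda)\Big)B\quad\text{on }[0,s_0],\qquad B(0)=\mathrm{Id}.
$$
Since $c\leq\widetilde\gamma/\Lambda\leq C$, comparison with the diagonal system gives $|B(s_0)|\geq e^{cs_0}-C_{s_0}/\Lambda$. This exceeds $K$ when $\Lambda$ is large, which is a contradiction.
\end{proof}

\subsection{Choosing the Initial Data}
\begin{lemma}\label{dense deformation}
Suppose that \eqref{L} fails, and let $K\geq1$ and $\tau>0$. Then $W_0^kX(\Omega)$ contains a dense set of data in $C_c^\infty(\Omega)$ for which $|D\Phi_t(q)|>K$ at some $q\in\Omega$ and some $t<\tau$ in the lifespan.
\end{lemma}

\begin{proof}
Let $\bt_0\in C_c^\infty(\Omega)$. If $k=1$, apply Theorem \ref{inflation} to the pair $(L^\infty,L^\infty)$. It gives data close to $\bt_0$ in $W^1L^\infty$, and hence in $W^1X$, for which $\norm{\nabla\theta(t)}{L^\infty}$ is as large as we like at some $t<\tau$. Since $\nabla\theta(t,\Phi_t(q))=D\Phi_t(q)^{-T}\nabla\theta_0(q)$, the conclusion follows.

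Now let $k=2$ and $X\not\subseteq L^{2,1}$. We may assume $0\in\Omega$. Take $f=f^*\in X$ with $\int_0^1f(s)s^{-1/2}ds=\infty$. The numbers $b_j=2^{-j}f(\pi4^{1-j})$, $j\geq2$, then have infinite sum. For any $\delta,\Lambda>0$ and $j_0\geq2$, we can therefore find a finitely supported sequence $(a_j)_{j\geq j_0}$ with $0\leq a_j\leq\delta b_j$ and sum $\Lambda$. Let $G\in C_c^\infty(B_2)$ be affine on $B_1$. The Hessian of $\sum_ja_j2^{-j}G(2^jx)$ is bounded by $C_G\,\delta f(\pi|x|^2)$, and so
\begin{equation}\label{cheap}
\Big\|\sum_ja_j2^{-j}G(2^j\cdot)\Big\|_{W^2X}\leq C_G\,\delta\norm{f}{X}.
\end{equation}

We modify $\bt_0$ three times. First, subtract the function in \eqref{cheap} with $G(x)=\chi(x)\nabla\bt_0(0)\cdot x$, $\Lambda=1$, and $j_0$ large. This makes $\nabla\bt_0(0)=0$.

Second, subtract $\chi(x/r)(\bt_0(x)-\bt_0(0))$, which makes $\bt_0$ constant near $0$. The Hessian of this function is supported in $B_{2r}$ and bounded uniformly in $r$. Its $W^2X$ norm tends to zero with $r$, because $\norm{\one_{B_{2r}}}{X}\leq\norm{f}{X}/f(4\pi r^2)$ and $f$ is unbounded.

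Third, add the function in \eqref{cheap} with $G=g$ and with $j_0\geq2$ and $\Lambda$ from Proposition \ref{deformation}. Each of the three changes can be made arbitrarily small.
\end{proof}

\subsection{Proof of Theorem \ref{classification}}
\noindent\textbf{Proof of (a).}
By (F2), the data in a ball have Lipschitz solutions on a common interval $[0,T]$, with uniform bounds on $A_\theta$ and on the supports. Uniqueness follows from Lemma \ref{weak strong}. Theorem \ref{persistence} with $Y=X$, together with Lemma \ref{functional}, shows that $(t,\theta_0)\mapsto\theta(t)$ is continuous in the $W^kX$ norm. Data in $C_c^\infty$ have solutions in $C_c^\infty$ by (F1), so the values lie in $W_0^kX(\R^2)$.

\medskip\noindent\textbf{Proof of (b).}
If $\cC$ is unbounded on $X$, use Theorem \ref{blowup}(b) and Lemma \ref{functional}. So assume that \eqref{L} fails. Fix $n\geq1$ and $\eps>0$, and let $K$ be large.

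Near any given datum, Lemma \ref{dense deformation} provides a smooth solution $\bt$, a time $t_0\in(0,1/n)$, a point $q_0\in\Omega$, and a unit vector $\xi$ with $|\zeta(t_0,q_0,\xi)|>K$. Choose a square $Q$ centered at $q_0$, with a side parallel to $\xi$, such that $2Q\subset\Omega$ and $|2Q|\leq1$. Take it so small that, for $q\in Q$,
$$
|\zeta(t_0,q,\xi)|>K,\qquad|\beta(t_0,q,\xi)-\beta(t_0,q_0,\xi)|\leq\pi/12 .
$$
Apply Proposition \ref{WKB} on $[0,t_0]$ with one amplitude $a$ satisfying $\one_Q\leq a\leq\one_{2Q}$, and with $h=\mu\cos$, where $\mu=\eps/\norm{\one_Q}{X}$. For large $\lambda$ we have $\norm{\eta_0}{W^kX}\leq C\eps$, with $C$ depending only on $k$ and $X$.

Since $e^{\beta\cH}\cos=\cos(\cdot-\beta)$, \eqref{expansion} and \eqref{count} show that $|D^k(\theta-\bt)(t_0)|\geq\mu K/4$ on a set of measure at least $|Q|/8$. By Lemma \ref{dilation},
$$
\|D^k\theta(t_0)\|_X+\|D^k\bt(t_0)\|_X\geq c_X\,\eps K .
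$$
If $K>2n/(c_X\eps)$, one of these two smooth solutions has norm greater than $n$ at $t_0$, and hence on an interval of times in $(0,1/n)$. By Lemma \ref{open}, its datum is an interior point of the set of data all of whose admissible solutions satisfy $\esssup_{0<t<1/n}[\theta(t)]_{k,X}\geq n$. As $\eps$ is arbitrary, this set has dense interior. Baire's theorem and Lemma \ref{functional} complete the proof.\qed

\appendix
\section{Energy Estimates}\label{app energy}
The first estimate compares the exact solution with the approximation built in Section \ref{sec inflation}. It uses the norms \eqref{semiclassical}.

\begin{lemma}\label{energy}
Let $k\geq1$. Let $\Theta\in C^1([0,T];H^\infty)$ and $\mathcal E=\partial_t\Theta+R^\perp\Theta\cdot\nabla\Theta$ satisfy \eqref{Theta bounds} and \eqref{residual} on $[0,T]$, with constants independent of $\lambda$. For large $\lambda$, the solution $\theta$ with datum $\Theta(0)$ is smooth on $[0,T]$, and $\|D^k(\theta-\Theta)\|_{L^\infty}\leq C\lambda^{-1/2}$.
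\end{lemma}

\begin{proof}
The difference $w=\theta-\Theta$ vanishes at $t=0$ and solves
$$
\partial_tw+(R^\perp\Theta+R^\perp w)\cdot\nabla w+R^\perp w\cdot\nabla\Theta=-\mathcal E .
$$
Let $N=\norm{w}{k+1,\lambda}$. By \eqref{GN} and the boundedness of $R^\perp$ on $L^4$,
\begin{equation}\label{w sup}
\|D^iw\|_{L^\infty}+\|D^iR^\perp w\|_{L^\infty}\leq C\lambda^{i+1/2}N,\qquad0\leq i\leq k .
\end{equation}
We differentiate the equation $j\leq k+1$ times and estimate in $L^4$. The transport term makes no contribution, since the velocity is divergence free. Apart from $D^j\mathcal E$, the remaining terms have the forms
$$
D^iR^\perp\Theta\,D^{j-i+1}w\quad(i\geq1),\qquad D^iR^\perp w\,D^{j-i+1}\Theta\quad(i\geq0),\qquad D^iR^\perp w\,D^{j-i+1}w\quad(i\geq1),
$$
with $i\leq j$. By \eqref{Theta bounds}, the first two have $L^4$ norm at most $C\lambda^jN$. In the third, both factors have order at most $k+1$, and one of them has order at most $k$. So \eqref{w sup} bounds it by $C\lambda^{j+3/2}N^2$. Therefore
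$$
N'\leq CN+C\lambda^{3/2}N^2+C\lambda^{-k-1}.
$$
As long as $N\leq\lambda^{-3/2}$, Gr\"onwall's lemma gives $N\leq C\lambda^{-k-1}\leq C\lambda^{-2}$. For large $\lambda$ this improves the assumed bound, so it holds at all times in $[0,T]$ up to which $\theta$ is smooth. By \eqref{w sup}, $\nabla\theta$ stays bounded, and (F1) shows that $\theta$ is smooth on $[0,T]$. The case $i=k$ of \eqref{w sup} is the stated estimate.
\end{proof}

The second estimate is the usual weak-strong stability inequality.

\begin{lemma}\label{weak strong}
If $\theta$ is admissible and $\bt$ is Lipschitz on $[0,T]$, then for $0\leq t\leq T$,
$$
\|\theta(t)-\bt(t)\|_{L^2}\leq\|\theta_0-\bt_0\|_{L^2}\exp\Big(\int_0^t\|\nabla\bt(s)\|_{L^\infty}\,ds\Big).
$$
\end{lemma}

\begin{proof}
We have $\partial_t\bt\in L^\infty_tL^2$ and $\nabla\bt\in L^\infty_{t,x}$. After truncation and mollification, we may therefore use $\bt$ as a test function for $\theta$. With $w=\theta-\bt$, this gives
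$$
\int\theta(t)\bt(t)-\int\theta_0\bt_0=\int_0^t\!\!\int\theta\,R^\perp w\cdot\nabla\bt=\int_0^t\!\!\int w\,R^\perp w\cdot\nabla\bt .
$$
The last step uses that $\bt^2\in H^1$ and that $R^\perp w\in L^2$ is divergence free. Since $\bt$ conserves the $L^2$ norm and $\theta$ is admissible, we obtain
$$
\norm{w(t)}{L^2}^2\leq\norm{w(0)}{L^2}^2+2\int_0^t\|\nabla\bt\|_{L^\infty}\norm{w}{L^2}^2 .
$$
Gr\"onwall's lemma finishes the proof.
\end{proof}

The third estimate shows that smoothing the datum does not shorten the lifespan.

\begin{lemma}\label{approximation}
Let $\theta$ be a Lipschitz solution on $[0,T]$, with $\theta_0\in H^2$ or $\theta_0\in W^{2,1}\cap C^{1,\alpha}$. For large $n$, the solution $\theta^n$ with datum $S_n\theta_0$ is smooth on $[0,T]$.
\end{lemma}

\begin{proof}
Fix a finite $p>2/\alpha$. Put $\sigma=1+2/p\in(1,2)$ and $c_j(t)=2^{j\sigma}\norm{\Delta_j\theta(t)}{L^p}$. The sequence $c_j(0)$ is bounded and tends to $0$ as $j\to\infty$. For $H^2$ data this follows from Bernstein's inequality. In the other case, interpolation between $L^1$ and $L^\infty$ gives $\norm{\Delta_j\theta_0}{L^p}\leq C2^{-j(1+\alpha)}$ for $j\geq0$.

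Lemma \ref{propagator} with $k=2$ yields $c_j(t)\leq C\sum_i2^{-|i-j|/2}c_i(0)$. Hence, uniformly on $[0,T]$,
\begin{equation}\label{envelope}
2^{n\sigma}\norm{\theta-S_n\theta}{L^p}+2^{n(\sigma-2)}\|D^2S_n\theta\|_{L^p}\to0\quad\text{as }n\to\infty .
\end{equation}
While $\theta^n$ is smooth, we have $(\partial_t+u^n\cdot\nabla)(\theta^n-\theta)=-R^\perp(\theta^n-\theta)\cdot\nabla\theta$. From this equation, and from \eqref{SQG} differentiated twice, we obtain
\begin{align*}
\norm{\theta^n(t)-\theta(t)}{L^p}&\leq e^{C\int_0^tA_\theta}\norm{S_n\theta_0-\theta_0}{L^p},\\
\|D^2\theta^n(t)\|_{L^p}&\leq e^{C\int_0^tA_{\theta^n}}\|D^2S_n\theta_0\|_{L^p}.
\end{align*}
Let $z=\theta^n-S_n\theta$, and let $C_0$ be the $L^1$ norm of the kernel of $S_n$. Splitting $z$ at frequency $2^n$ and using Bernstein's inequality, we find
$$
A_{\theta^n}\leq C_0A_\theta+C\big(2^{n\sigma}\norm{z}{L^p}+2^{n(\sigma-2)}\|D^2z\|_{L^p}\big).
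$$
As long as $\int_0^tA_{\theta^n}\leq C_0\int_0^TA_\theta+1$, the last term tends to zero uniformly in $t$, by \eqref{envelope} and the two preceding bounds. For large $n$ this improves the assumed inequality, which therefore persists. The claim follows from (F1).
\end{proof}

\section{Rearrangement-Invariant Spaces}\label{app ri}
For a measurable function $f$, let $f^*(s)=\inf\{y>0:|\{|f|>y\}|\leq s\}$. An \emph{r.i.\ space} $Y$ is given by a quasi-norm on measurable functions on $(0,1)$, with values in $[0,\infty]$, which has three properties:
\begin{itemize}
\item $\norm{1}{Y}<\infty$;
\item $\norm{f}{Y}\leq\norm{g}{Y}$ whenever $f^*\leq g^*$;
\item $\norm{\liminf|f_n|}{Y}\leq\liminf\norm{f_n}{Y}$ (the Fatou property).
\end{itemize}
The normed ones are the r.i.\ Banach function spaces of \cite{BS88}. Such a space $X$ satisfies $L^\infty\hookrightarrow X\hookrightarrow L^1$, and inclusions between such spaces are continuous. Moreover, $\norm{f}{X}\leq\norm{g}{X}$ whenever $\int_0^sf^*\leq\int_0^sg^*$ for all $s$ \cite[Chapter 2]{BS88}. Since $\int_0^sf^*=\sup_{|G|=s}\int_G|f|$, it follows that $\norm{\cdot}{X}$ is a norm on functions on $\R^2$, and that $\norm{K*f}{X}\leq\norm{K}{L^1}\norm{f}{X}$. The Fatou property also passes to functions on $\R^2$, because $(\liminf|f_n|)^*\leq\liminf f_n^*$.

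\begin{lemma}\label{dilation}
If $|\{|f|>y\}|\leq K|\{|g|>y\}|$ for all $y>0$, then $\norm{f}{Y}\leq C_{K,Y}\norm{g}{Y}$. Also, $\norm{\cdot}{Y}$ is a quasi-norm on functions on $\R^2$.
\end{lemma}

\begin{proof}
Take an integer $n\geq K$, so that $f^*(s)\leq g^*(s/n)$. On $(0,1)$, the function $g^*(\cdot/n)$ is equimeasurable with a sum of $n$ disjoint translates of $g^*\one_{(0,1/n)}$. This proves the first claim. The second follows in the same way from $(f+g)^*(s)\leq f^*(s/2)+g^*(s/2)$.
\end{proof}

\begin{lemma}\label{functional}
Let $\theta\in L^2(\R^2)$ and let $U$ be open.
\begin{enumerate}
\item[(i)] $[\,\cdot\,]_{k,Y,U}$ is sequentially lower semicontinuous under weak convergence in $L^2$.
\item[(ii)] If $D^k\theta$ is locally integrable, then $\|\one_UD^k\theta\|_Y\leq[\theta]_{k,Y,U}$.
\item[(iii)] If $Y$ is normed, then $[\theta]_{k,Y}\leq C\|D^k\theta\|_Y$, and
$$
[\theta]_{k,Y,U'}\leq C\|\one_UD^k\theta\|_Y+C_{U,U'}\norm{\theta}{L^2}\quad\text{for }U'\Subset U.
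$$
For $Y=L^1$, the same holds with the total variation of $D^k\theta$ if this derivative is a finite measure on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Weak convergence of $\theta^\nu$ in $L^2$ implies pointwise convergence of $D^kS_n\theta^\nu$ for each $n$. So (i) follows from the Fatou property.

Let $U'\Subset U$, and let $\kappa\in C_c^\infty(U)$ take values in $[0,1]$ and equal $1$ near $\overline{U'}$. Integration by parts and the rapid decay of the kernel of $S_n$ give
$$
|S_n((1-\kappa)D^k\theta)|\leq C2^{-n}\norm{\theta}{L^2}\quad\text{on }U'.
$$
Together with the convolution inequality for $S_n(\kappa D^k\theta)$, this proves (iii). In case (ii), it shows that $D^kS_n\theta\to D^k\theta$ in $L^1_{\mathrm{loc}}(U)$. We pass to an almost everywhere convergent subsequence and use the Fatou property.
\end{proof}

The last lemma is a form of Calder\'on's inequality; compare \cite[Chapter 3]{BS88}. We include its short proof.

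\begin{lemma}\label{calderon lemma}
Let $\cT$ be an integral operator on $\R^2$ whose kernel is dominated by an integrable function of $q-y$. Suppose that $\cT$ and its transpose $\cT'$ are bounded on $L^2$ and of weak type $(1,1)$, with constants at most $1$. Then, with an absolute constant $C$,
$$
(\cT F)^*(s)\leq C\int_0^\infty\frac{F^*(\sigma)}{s+\sigma}\,d\sigma\qquad\text{for }F\in L^1,\ s>0 .
$$
\end{lemma}

\begin{proof}
Let $F_1=F\one_{|F|>F^*(s)}$ and $F_2=F-F_1$. Then $\norm{F_1}{L^1}\leq\int_0^sF^*$ and $F_2^*\leq\min(F^*,F^*(s))$. The weak-type bound gives $(\cT F_1)^*(s/2)\leq\frac2s\int_0^sF^*$.

Let $|G|\leq1$, with $G$ vanishing outside a set of measure $s/2$. The two bounds for $\cT'$ give $(\cT'G)^*(\sigma)\leq\min\big(s/\sigma,\sqrt{s/\sigma}\big)$. By the Hardy--Littlewood inequality,
$$
\Big|\int G\cdot\cT F_2\Big|\leq\int_0^\infty F_2^*\,(\cT'G)^*\leq2sF^*(s)+s\int_s^\infty\frac{F^*(\sigma)}\sigma\,d\sigma .
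$$
The supremum of the left side over $G$ is at least $\frac s2(\cT F_2)^*(s/2)$. Adding the two estimates, we obtain
\[
(\cT F)^*(s)\leq\frac Cs\int_0^sF^*(\sigma)\,d\sigma+C\int_s^\infty\frac{F^*(\sigma)}\sigma\,d\sigma\leq2C\int_0^\infty\frac{F^*(\sigma)}{s+\sigma}\,d\sigma .\qedhere
\]
\end{proof}

\begin{thebibliography}{CMZ22}

\bibitem[AS26]{AS26} T. Alazard and A. R. Said, \emph{Generic small-scale creation in the two-dimensional Euler equation}, arXiv:2603.13079, 2026.

\bibitem[BGZ26]{BGZ26} Y. Ban, M. Guo, and Q. Zhang, \emph{Compactly supported strong ill-posedness of the two-dimensional Euler flow in $W^{3,1}(\R^2)$}, arXiv:2610.04872, 2026.

\bibitem[BS88]{BS88} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem[BP87]{BP87} A. Bonami and S. Poornima, \emph{Nonmultipliers of the Sobolev spaces $W^{k,1}(\R^n)$}, J. Funct. Anal. 71 (1987), 175--181.

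\bibitem[BL15]{BL15} J. Bourgain and D. Li, \emph{Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces}, Invent. Math. 201 (2015), 97--157.

\bibitem[Boy67]{Boyd67} D. W. Boyd, \emph{The Hilbert transform on rearrangement-invariant spaces}, Canad. J. Math. 19 (1967), 599--616.

\bibitem[Cha03]{Chae03} D. Chae, \emph{The quasi-geostrophic equation in the Triebel--Lizorkin spaces}, Nonlinearity 16 (2003), 479--495.

\bibitem[CMX26]{CMX26} Q. Chen, C. Miao, and Y. Xie, \emph{Instantaneous gap loss of Sobolev regularity for the surface quasi-geostrophic equation}, arXiv:2610.12011, 2026.

\bibitem[CMT94]{CMT} P. Constantin, A. Majda, and E. Tabak, \emph{Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar}, Nonlinearity 7 (1994), 1495--1533.

\bibitem[CMZ22]{CMZ22} D. C\'ordoba and L. Mart\'inez-Zoroa, \emph{Non existence and strong ill-posedness in $C^k$ and Sobolev spaces for SQG}, Adv. Math. 407 (2022), 108570.

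\bibitem[CMO24]{CMO24} D. C\'ordoba, L. Mart\'inez-Zoroa, and W. S. O\.za\'nski, \emph{Instantaneous continuous loss of regularity for the SQG equation}, arXiv:2409.18900, 2024.

\bibitem[CHR26]{CHR26} E. Cozzi, N. Harrison, and Z. Radke, \emph{Strong ill-posedness of the surface quasi-geostrophic equations in $W^{k,1}(\R^2)$}, arXiv:2611.34893, 2026.

\bibitem[EM20]{EM20} T. M. Elgindi and N. Masmoudi, \emph{$L^\infty$ ill-posedness for a class of equations arising in hydrodynamics}, Arch. Ration. Mech. Anal. 235 (2020), 1979--2025.

\bibitem[FJ90]{FJ90} M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. 93 (1990), 34--170.

\bibitem[FS05]{FS05} S. Friedlander and R. Shvydkoy, \emph{The unstable spectrum of the surface quasi-geostrophic equation}, J. Math. Fluid Mech. 7 (2005), S81--S93.

\bibitem[Gal26]{Gal26} L. Galeati, \emph{The 2D Euler equations are well-posed for generic initial data in $L^2$}, arXiv:2604.14100, 2026.

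\bibitem[JK24]{JK24} I.-J. Jeong and J. Kim, \emph{Strong ill-posedness for SQG in critical Sobolev spaces}, Anal. PDE 17 (2024), 133--170.

\bibitem[Mar08]{Mar08} F. Marchand, \emph{Existence and regularity of weak solutions to the quasi-geostrophic equations in the spaces $L^p$ or $\dot H^{-1/2}$}, Comm. Math. Phys. 277 (2008), 45--67.

\bibitem[Res95]{Res95} S. Resnick, \emph{Dynamical problems in non-linear advective partial differential equations}, Ph.D. thesis, University of Chicago, 1995.

\bibitem[Ste93]{Stein93} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem[Wu05]{Wu05} J. Wu, \emph{Solutions of the 2D quasi-geostrophic equation in H\"older spaces}, Nonlinear Anal. 62 (2005), 579--594.

\end{thebibliography}

\end{document}
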